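\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\bJ}{\overline{J}}
\newcommand{\bJJ}{\overline{\mathcal J}}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\VV}{\mathcal V}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\del}{\partial}
\newcommand{\lr}[1]{\langle #1\rangle}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\RHom}{RHom}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Lie symmetries of the Chow group of a compactified Jacobian}
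\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Polishchuk showed that Hamiltonian vector fields on the plane that vanish at the origin act on the rational Chow group of the Jacobian of a smooth curve. We extend this action, together with its Fourier symmetry, to the compactified Jacobian of every integral curve with planar singularities in characteristic zero. The same Lie algebra acts on cohomology, and Polishchuk's relations between tautological classes hold in the cohomology ring.
\end{abstract}
\maketitle

\centerline{\sc Introduction}
\medskip

Let $C$ be an integral projective curve of arithmetic genus $g\ge 1$ with planar singularities, over an algebraically closed field of characteristic zero. Its compactified Jacobian $\bJ$ parametrizes torsion-free sheaves of rank $1$ and degree $0$. Choose a smooth point $x_0\in C$, and let $\FF$ be the universal sheaf on $C\times\bJ$, trivialized along $x_0\times\bJ$. Every smooth point $y\in C$ gives a line bundle $\FF_y$ on $\bJ$. Every line bundle $\xi$ on $C$ gives a perfect complex $E(\xi)=R\pi_*(\FF\otimes\xi)$, where $\pi:C\times\bJ\to\bJ$ is the projection.

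Take a square root $\vartheta$ of $\omega_C$ and write $\vartheta(x_0)=\OO_C(\eta)$, where $\eta=\sum n_y\,y$ is supported at smooth points. The {\it tautological classes} are
$$p_n=\ch_n E(\vartheta)\quad(n\ge 1),\qquad q_n=\frac{1}{n!}\sum_y n_y\,c_1(\FF_y)^n\quad(n\ge 0).$$
Here $q_0=g$ and $p_1=-\theta$, where $\theta$ is the class of the theta divisor. For smooth $C$ these are the classes studied by Polishchuk in \cite{P2}.

Throughout, $V$ stands either for the Chow group $\CH(\bJ)_\Q$, graded by codimension, or, over $\mathbb C$, for $H^*(\bJ,\Q)$. We write $\one\in V$ for the fundamental class or the unit, respectively. Arinkin \cite{A} constructed a Fourier--Mukai autoequivalence $\Phi$ of $D^b(\bJ)$. Through the Mukai vector it induces an automorphism $S$ of $V$ (see section \ref{prelim-sec}), which for smooth $C$ is the usual Fourier transform.

\begin{thm}\label{lie-thm}
There are unique operators $X_{m,n}$ and $Y_{m,n}$ on $V$, equal to zero when an index is negative and with $X_{m,n}=0$ for $m+n<2$, such that
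\begin{gather*}
[X_{m,n},X_{m',n'}]=(nm'-mn')X_{m+m'-1,n+n'-1},\\
[X_{m,n},Y_{m',n'}]=(nm'-mn')Y_{m+m'-1,n+n'-1},\qquad [Y_{m,n},Y_{m',n'}]=0,\\
X_{0,n}(a)=n!\,p_{n-1}\cdot a\quad(n\ge 2),\qquad Y_{0,n}(a)=n!\,q_n\cdot a\quad (n\ge 0),\\
SX_{m,n}S^{-1}=(-1)^nX_{n,m},\qquad SY_{m,n}S^{-1}=(-1)^nY_{n,m}.
\end{gather*}
The operator $X_{m,n}$ raises codimension by $n-1$, and $Y_{m,n}$ raises it by $n$. For the $\mathfrak{sl}_2$-triple $e=X_{0,2}/2$, $f=-X_{2,0}/2$, $h=-X_{1,1}$ one has
$$S=\exp(e)\exp(-f)\exp(e).$$
\end{thm}

For smooth $C$ the action is that of \cite[Thm.~0.1]{P2}; families of smooth curves are treated in \cite{P3}. The proof in \cite{P2} uses the group law and Beauville's decomposition, whereas $\bJ$ has no group law when $C$ is singular.

The closest results for singular curves concern the subalgebra $\mathfrak{sl}_2$ and gradings. Rennemo \cite{R} obtained a second grading on the homology and the Chow group of $\bJ$ from a Weyl algebra acting on Hilbert schemes. Yuan \cite{Y} constructed a Fourier transform and an $\mathfrak{sl}_2$-triple on homology, and a multiplicative bigrading of $H^*(\bJ,\Q)$ is given in \cite{DQ}. For families with smooth total space, the Fourier transform of cycles is developed in \cite{MSY,BMSY}. Hausel, Mellit, Minets and Schiffmann \cite{HMMS} used Hecke correspondences to let Hamiltonian vector fields act on the cohomology of moduli spaces of Higgs bundles. Theorem \ref{lie-thm} gives the whole Lie algebra, with its Fourier symmetry, on each $\bJ$ and modulo rational equivalence.

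The description of the action on tautological classes in \cite[Thm.~0.2]{P2} extends as well. It involves Polishchuk's operator
\begin{align*}
\DD={}&\frac12\sum_{m,n\ge1}\binom{m+n}{n}p_{m+n-1}\del_{p_m}\del_{p_n}\\
&+\sum_{m,n\ge1}\binom{m+n-1}{n}q_{m+n-1}\del_{q_m}\del_{p_n}-\sum_{n\ge1}q_{n-1}\del_{p_n}.
\end{align*}

\begin{thm}\label{taut-thm}
For every polynomial $F$ in $(p_n)$ and $(q_n)$ one has
$$f(F\cdot\one)=-\DD(F)\cdot\one.$$
The subspace $\Q[p,q]\cdot\one\subset V$ is preserved by $S$ and by all $X_{m,n}$ and $Y_{m,n}$. In particular, the ideal of relations between the tautological classes in the ring $H^*(\bJ,\Q)$ is $\DD$-invariant.
\end{thm}

Define $\CH^p_s(\bJ)\subset\CH^p(\bJ)_\Q$ as the eigenspace of $h$ with eigenvalue $2p-s-g$.

\begin{cor}\label{beau-cor}
One has $\CH^p(\bJ)_\Q=\bigoplus_{s=p-g}^{p}\CH^p_s(\bJ)$. The transform $S$ maps $\CH^p_s(\bJ)$ isomorphically onto $\CH^{g-p+s}_s(\bJ)$. So does $\theta^{g-2p+s}$ when $2p-s\le g$.
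\end{cor}

\noindent{\bf Remarks.} 1. On the cohomology of a smooth Jacobian the operators $X_{m,n}$ with $m+n>2$ vanish. If $C$ has a point of multiplicity $\mu$, then those with $2\le m+n\le\mu$ are linearly independent even on cohomology (see section \ref{ex-sec}).

\noindent 2. The proof has three steps. We show that the Hecke functor becomes homogeneous after passing to Mukai vectors. We extend Mukai's $\SL_2(\Z)$-action to $\bJ$. Then we compute a single commutator and derive all the others from these two symmetries.

\noindent 3. We do not treat reducible curves or positive characteristic. Nor do we claim that $\DD$ produces all relations between tautological classes.

\medskip
\noindent{\it Notation}. $K^0$ and $G_0$ are the Grothendieck groups of vector bundles and of coherent sheaves. $T_\varphi$ is the virtual tangent bundle of an lci morphism $\varphi$. MCM means maximal Cohen--Macaulay. On cohomology, raising codimension by $n$ means raising degree by $2n$. An isomorphism of integral functors always means an isomorphism of their kernels.

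\section{Preliminaries}\label{prelim-sec}

The variety $\bJ$ is integral, projective and lci of dimension $g$, and the locus $J$ of line bundles is dense in it \cite{AIK}. The class $\theta$ is ample \cite{E}. We set $\Lambda=\det E(\vartheta)$, so that $c_1(\Lambda)=p_1$.

Let $[-1]$ be the involution $F\mapsto F^\vee$ of $\bJ$. For a smooth point $y$, let $t_y$ be the automorphism $F\mapsto F(y-x_0)$. Serre duality gives $[-1]^*E(\vartheta)=E(\vartheta)^\vee[-1]$, and in $K^0(\bJ)$ we have $t_y^*E(\vartheta)=E(\vartheta)+\FF_y-1$. Thus
\begin{equation}\label{sym-eq}
\begin{gathered}
{[-1]}^*p_n=(-1)^{n+1}p_n,\qquad t_y^*p_n=p_n+c_1(\FF_y)^n/n!,\\
{[-1]}^*\FF_y\simeq\FF_y^{-1},\qquad t_y^*\FF_{y'}\simeq\FF_{y'}.
\end{gathered}
\end{equation}
The bundles $\FF_y$ are algebraically trivial, since the smooth locus of $C$ is connected.

We use the following results of Arinkin \cite[Thms.~A, C and \S6]{A}, which also hold in families. The Deligne pairing
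$$\LL(F_1,F_2)=\frac{\det R\Gamma(F_1\otimes F_2)\otimes\det R\Gamma(\OO_C)}{\det R\Gamma(F_1)\otimes\det R\Gamma(F_2)}$$
on $J\times J$ extends to a symmetric sheaf $\LL$ on $\bJ\times\bJ$, flat over each factor with MCM fibers. The functor $\Phi$ with kernel $\LL$ is an equivalence, and $\Phi^2\simeq[-1]^*[-g]$.

Let $\Td:G_0(\bJ)_\Q\to\CH(\bJ)_\Q$ be the Riemann--Roch isomorphism \cite[\S18.3]{F}. The transformation $\Td$ commutes with proper push-forward and turns tensoring with a perfect complex into multiplication by its Chern character. For an lci morphism $\varphi$ it satisfies $\Td\circ\varphi^*=\td(T_\varphi)\cdot\varphi^*\circ\Td$. The {\it Mukai vector} is
$$\mathbf v=\td(T_{\bJ})^{-1/2}\cdot\Td.$$
The operator on $\CH(\bJ)_\Q$ {\it induced} by a functor $\Psi$ is $\mathbf v\Psi\mathbf v^{-1}$.

For cohomology we use the bivariant version of $\Td$ \cite[Part II, \S1]{FM}. It is defined on relatively perfect complexes and commutes with products, proper push-forward and flat base change. It sends the structure sheaf of an lci morphism $\varphi$ to $\td(T_\varphi)$ times the orientation class. A kernel $\mathcal K$ that is perfect relative to the second projection induces the operator
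$$a\mapsto\td(T_{\bJ})^{1/2}\cdot \mathrm{pr}_{2*}\bigl(\mathrm{pr}_1^*(\td(T_{\bJ})^{-1/2}a)\cdot\Td(\mathcal K)\bigr).$$
In both theories composition of functors induces composition of operators, automorphisms of $\bJ$ act as usual, and perfect complexes act by their Chern characters. By definition $S$ is induced by $\Phi$, so $S^2=(-1)^g[-1]^*$.

The {\it Hecke correspondence} $\HH=\operatorname{Proj}\operatorname{Sym}\FF$ parametrizes exact sequences
$$0\to F'\to F\to\OO_z\to0,\qquad z\in C,\ F\in\bJ.$$
It carries the tautological quotient line bundle $M$ and the morphisms
$$z:\HH\to C,\qquad \alpha,\beta:\HH\to\bJ,\qquad \alpha=F'(x_0),\quad\beta=F.$$
The fiber $\HH_y$ over a smooth point $y$ is a Cartier divisor isomorphic to $\bJ$. On it $\beta=t_y\alpha$ and $M=\beta^*\FF_y$.

Dualizing the universal sequence and twisting by $\OO(-x_0)$ defines an involution $j$ of $\HH$. It satisfies
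\begin{equation}\label{j-eq}
zj=z,\qquad \beta j=[-1]\alpha,\qquad \alpha j=[-1]\beta,\qquad j^*M\in M^{-1}\otimes z^*\Pic(C).
\end{equation}

Choose an embedding $i:C\to\Sigma$ into a smooth projective surface \cite{AK1}. The sheaf $i_*\FF$ on $\Sigma\times\bJ$ has a resolution $0\to\VV_1\to\VV_0\to i_*\FF\to 0$ by vector bundles of equal rank. Put
$$\gamma=(z,\beta)^*(\VV_0-\VV_1)\in K^0(\HH),\qquad \delta=\gamma^\vee\cdot M.$$

\begin{lem}\label{lci-lem}
The morphisms $\alpha$ and $\beta$ are lci of relative dimension $1$, and
$$T_\beta=z^*T_\Sigma-1+\delta,\qquad T_\alpha=j^*T_\beta,\qquad R(z,\beta)_*M\simeq\FF.$$
\end{lem}

\begin{proof}
We first bound $\dim\HH$, using an observation from \cite{EL}. Consider a proper ideal of finite colength with $r$ minimal generators in a local ring of $\Sigma$. It contains a $\PP^{r-1}$ of ideals with colength one, and it is contained with colength one in a $\PP^{r-2}$ of ideals. By induction, nested pairs of subschemes of lengths $m$ and $m+1$ supported at a given point of $\Sigma$ form a family of dimension $m$.

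Since $\dim C^{[n]}=n$ for all $n$ \cite{AIK}, nested pairs of subschemes of $C$ of lengths $n$ and $n+1$ that differ at a given point form a family of dimension at most $n$. For large $n$ the map $C^{[n]}\to\bJ$, $Z\mapsto I_Z(nx_0)$, is a $\PP^{n-g}$-bundle \cite{AK2}. So the fibers of $z$ have dimension at most $g$, and $\dim\HH\le g+1$.

Now $\HH$ is the zero scheme of $\VV_1\to\OO(1)$ in $\PP(\VV_0)$, and its expected dimension is $g+1$. Hence this section is regular. This gives the assertions about $\beta$, and those about $\alpha$ follow from \eqref{j-eq}. Pushing the Koszul resolution of $M$ forward to $\Sigma\times\bJ$ leaves only the terms $\VV_1\to\VV_0$, which gives the last formula.
\end{proof}

\begin{lem}\label{picard-lem}
Set $N=M\otimes z^*\OO(\eta)$. Then in $K^0(\HH)$ one has
$$\beta^*E(\vartheta)-\alpha^*E(\vartheta)=N-1-[\OO_{\HH_{x_0}}]\cdot\beta^*E(\vartheta).$$
In particular, $\beta^*\Lambda\otimes\alpha^*\Lambda^{-1}\simeq N$.
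\end{lem}

\begin{proof}
Let $\FF'$ be the universal subsheaf on $C\times\HH$. Its restriction to $x_0\times\HH$ is $z^*\OO(-x_0)$. Therefore
\begin{equation}\label{norm-eq}
(1\times\alpha)^*\FF\simeq\FF'(x_0\times\HH)\otimes z^*\OO(x_0).
\end{equation}
The universal sequence and the equality $E(\vartheta(x_0))=E(\vartheta)+1$ now give
$$\alpha^*E(\vartheta)=\bigl(\beta^*E(\vartheta)+1-N\bigr)\bigl(1+[\OO_{\HH_{x_0}}]\bigr).$$
This is the required identity, because $N$ is trivial on $\HH_{x_0}$. For the second assertion take determinants, noting that $E(\vartheta)$ has rank $0$.
\end{proof}

\begin{lem}\label{todd-lem}
One has $\td(T_\alpha)\td(T_\beta)=z^*\ch(\omega_C^{-1})$.
\end{lem}

\begin{proof}
For a smooth point $y$ the class $\gamma$ restricts to $\FF_y-\FF_y=0$ on $\HH_y$. Since $\Pic(C)$ is generated by smooth points, neither $\gamma$ nor $\gamma^\vee$ changes when multiplied by a line bundle pulled back from $C$.

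We claim that $(z,\alpha)^*[i_*\FF]=\gamma$. On $\Sigma\times\HH$ the classes of $\FF'(x_0\times\HH)$ and $(1\times\beta)^*\FF$ differ by a line bundle on the graph of $z$ and a line bundle on $x_0\times\HH$. The pull-backs of these two terms to the graph of $z$ are multiples of
$$z^*\bigl((1-\Omega^1_\Sigma+\Omega^2_\Sigma)|_C\bigr)\quad\text{and}\quad z^*i^*[\OO_{x_0}].$$
Both classes on $C$ have rank $0$ and trivial determinant, so they vanish in $K^0(C)=\Z\oplus\Pic(C)$. The claim now follows from \eqref{norm-eq}.

Duality on $\Sigma\times\bJ$ gives $[i_*(\FF^\vee)]=-[i_*\FF]^\vee\cdot\OO(-C)$. By the claim and \eqref{j-eq}, we obtain $j^*\gamma=-\gamma^\vee$, and hence $j^*\delta=-\delta^\vee$. Lemma \ref{lci-lem} then gives
$$\td(T_\alpha)\td(T_\beta)=z^*\td(T_\Sigma)^2\cdot\frac{\td(\delta)}{\td(\delta^\vee)}=\exp\bigl(-z^*K_\Sigma+c_1(\delta)\bigr).$$
The determinant of $\VV_1\to\VV_0$ cuts out $C\times\bJ$, as can be checked outside the codimension two subset $\operatorname{Sing}(C)\times\bJ$. So $c_1(\delta)=-z^*c_1(\OO(C))$, and we conclude by adjunction.
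\end{proof}

\begin{prop}\label{hecke-prop}
The functor $G\mapsto R\beta_*(z^*\vartheta\otimes L\alpha^*G)$ induces on $V$ the operator $T=\beta_*\alpha^*$. This operator lowers codimension by $1$.
\end{prop}

\begin{proof}
Since $T_\alpha+\alpha^*T_{\bJ}=T_\beta+\beta^*T_{\bJ}$, Riemann--Roch shows in both theories that the induced operator is
$$a\mapsto\beta_*\Bigl(z^*\ch(\vartheta)\cdot\bigl(\td(T_\alpha)\td(T_\beta)\bigr)^{1/2}\cdot\alpha^*a\Bigr).$$
Now apply Lemma \ref{todd-lem}.
\end{proof}

\section{The action of $\SL_2(\Z)$}\label{sl2-sec}

Let $\CC\to B$ be an everywhere versal family of integral curves with planar singularities, over a smooth connected base, having $C$ as a fiber. Its general fiber is smooth. After an \'etale base change, $x_0$ and $\vartheta$ extend to the family. Let $\mathcal J\subset\bJJ$ be the relative Jacobian and its compactification.

In this section $\HH$, $\FF$, $\LL$, $\Lambda$ and $\Phi$ denote the relative objects. The proof of Lemma \ref{lci-lem}, applied locally on $\CC$, shows that $\HH$ is flat and lci over $B$. In particular, the kernels below are compatible with restriction to fibers.

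Set $Y=\CC\times_B\bJJ\times_B\bJJ$. For a point $y=(z,F_1,F_2)$ of $Y$, not necessarily closed, let $c$ be its codimension and $\mu$ the multiplicity of $z$ on its curve. Put $r_0=1$, and for $i=1,2$ let $r_i$ be the minimal number of generators of $F_i$ at $z$.

Near $z$ the sheaf $F_i$ is the cokernel of an $r_i\times r_i$ matrix of functions on a smooth surface that vanish at $z$. The determinant of this matrix is an equation of the curve, so $r_i\le\mu$. The transposed matrix presents $F_i^\vee$. Hence the fibers of both $(z,\alpha)$ and $(z,\beta)$ over $(z,F_i)$ have dimension $r_i-1$.

\begin{lem}\label{codim-lem}
If $c\ge2$, then $c\ge 2r_i-1$ for all $i$, and $c\ge r_i+r_{i'}$ for $i\ne i'$.
\end{lem}

\begin{proof}
Near a closed point of multiplicity $\mu$, write $\CC$ as $\phi(u_1,u_2,b)=0$, where $b\in B$. By versality, the first partial derivatives of $\phi$ in all variables span the functions of $u_1,u_2$ modulo $(u_1,u_2)^\mu$. So the points of multiplicity at least $\mu$ have codimension at least $\mu(\mu+1)/2-1$ in $\CC$. Each condition $r_i>1$ cuts out a proper closed subset in the corresponding factor of a fiber of $Y\to\CC$. Thus
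$$c\ge\mu(\mu+1)/2-1+\#\{i:r_i>1\}.$$
If all $r_i$ equal $1$, there is nothing to prove. Otherwise $\mu\ge2$, and the assertions follow from $\mu(\mu+1)/2\ge2\mu-1\ge\mu+1$.
\end{proof}

We say that an object of $D^b(Y)$ has {\it type} $0$ if it is an MCM sheaf. For $i=1,2$, we say that it has {\it type} $i$ if it has the form $R\rho_*\mathcal N$, where $\mathcal N$ is MCM and $\rho$ is the base change of $(z,\alpha)$ or $(z,\beta)$ along the $i$-th projection $Y\to\CC\times_B\bJJ$. The next lemma adapts the uniqueness of coherent intermediate extensions \cite{AB}.

\begin{lem}\label{ext-lem}
Let $A$ and $A'$ have types $i\ne i'$. If they are isomorphic outside a closed subset $Z\subset Y$ of codimension at least $2$, then they are isomorphic.
\end{lem}

\begin{proof}
The source and the target of $\rho$ are Gorenstein of the same dimension. So, by Grothendieck duality, the derived dual of an object of type $i$ has type $i$. The stalk at $y$ of such an object lies in degrees $\le r_i-1$.

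By local duality, $R\Gamma_y(A'_y)$ lies in degrees $\ge c-r_{i'}+1$. Therefore
$$R\Gamma_y\RHom(A_y,A'_y)=\RHom(A_y,R\Gamma_yA'_y)$$
lies in degrees $\ge c-r_i-r_{i'}+2$. For $y\in Z$ this number is at least $2$ by Lemma \ref{codim-lem}. Depth along $Z$ is the minimum of the depths at the points of $Z$, so $R\Gamma_Z R\mathcal Hom(A,A')$ lies in degrees $\ge2$. Hence the given isomorphism extends to a morphism $A\to A'$. In the same way its inverse extends.

For the pairs $(A,A)$ and $(A',A')$ the same estimate gives degrees $\ge1$. So endomorphisms of $A$ and $A'$ are determined by their restrictions to $Y\setminus Z$, and the two extensions are mutually inverse.
\end{proof}

Consider the following functors from $D^b(\bJJ)$ to $D^b(\CC\times_B\bJJ)$:
\begin{gather*}
W(G)=\FF\otimes\pi^*G,\\
H_k(G)=R(z,\beta)_*(M^k\otimes L\alpha^*G),\qquad H'_k(G)=R(z,\alpha)_*(M^k\otimes L\beta^*G).
\end{gather*}
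We write $\Lambda$ also for the functor of tensoring with $\Lambda$, and we let $\Phi$ act on $\CC\times_B\bJJ$ relatively over $\CC$. The first isomorphism below is the Hecke eigenproperty, due to Arinkin (see \cite[\S6]{A} and \cite[Thm.~4.21]{G}).

\begin{prop}\label{eigen-prop}
One has $\Phi H_0\simeq W\Phi$ and $\Phi H'_{-1}\simeq H_{-1}\Phi$.
\end{prop}

\begin{proof}
A flat family of MCM sheaves remains MCM after tensoring with an MCM sheaf from the base. It follows that the four kernels on $Y$ have types $1,0,1,2$, in the order listed.

By Lemma \ref{ext-lem} it suffices to compare them where $z$ is a smooth point and $F_1,F_2$ are invertible. Indeed, the complement lies over the discriminant and has positive codimension in each fiber. Put $u=\OO(z-x_0)$, so that $\FF(z,F)=\LL(u,F)$. The required isomorphisms become
\begin{gather*}
\LL(F_1\otimes u,F_2)\simeq\LL(u,F_2)\otimes\LL(F_1,F_2),\\
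\LL(u,F_1)^{-1}\otimes\LL(F_1\otimes u^{-1},F_2)\simeq\LL(u,F_2)^{-1}\otimes\LL(F_1,F_2\otimes u^{-1}).
\end{gather*}
Both hold because the Deligne pairing is symmetric and bimultiplicative.
\end{proof}

\begin{thm}\label{braid-thm}
On $D^b(\bJ)$ one has $(\Phi\Lambda)^3\simeq[-2g]$.
\end{thm}

\begin{proof}
For smooth curves this is Mukai's relation \cite[Thm.~3.13]{M}, written for the inverses of the theta bundle and of the Poincar\'e bundle.

Let $\sim$ denote isomorphism up to a line bundle from $\CC$. The computation in Lemma \ref{picard-lem} and the formulas \eqref{j-eq} give
$$\Lambda H_k\Lambda^{-1}\sim H_{k+1},\qquad \Lambda H'_k\Lambda^{-1}\sim H'_{k-1},\qquad \Phi^2H_0\Phi^{-2}\sim H'_0.$$
Also $\Lambda$ commutes with $W$. By Proposition \ref{eigen-prop}, conjugation by $\Phi\Lambda$ therefore acts up to $\sim$ as
$$W\mapsto H'_0\mapsto H_{-1}\mapsto W.$$
So $U=(\Phi\Lambda)^3$ satisfies $UW\sim WU$.

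Restrict this relation to any closed fiber over $B$, twist by a line bundle of large degree on the curve, and push forward along the curve. We obtain
$$U(E(\xi)\otimes G)\simeq E(\xi')\otimes U(G),$$
where $E(\xi)$ and $E(\xi')$ are vector bundles. Take $G=\OO_x$ for a closed point $x$. Every cohomology sheaf $\mathcal G$ of $U(\OO_x)$ then satisfies $\mathcal G^{\oplus r}\simeq E(\xi')\otimes\mathcal G$ for some $r$.

Suppose that $\mathcal G$ has a support cycle $[\mathcal G]$ of dimension $d>0$. Comparing the two leading coefficients of the Hilbert polynomials gives $c_1(E(\xi'))\cdot\theta^{d-1}\cdot[\mathcal G]=0$. This is impossible, since $c_1(E(\xi'))$ is numerically $-\theta$ and $\theta$ is ample. Thus $U(\OO_x)$ has finite support.

As $U$ is an equivalence, $U(\OO_x)$ has only scalar endomorphisms and no negative self-extensions. It is therefore supported at one point. It lies in one degree, since otherwise a nonzero map from its top to its bottom cohomology would give a negative self-extension. A module of finite length with only scalar endomorphisms is simple. So $U(\OO_x)$ is a shift of the structure sheaf of a point.

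It follows that the support of the kernel of $U$ is finite over the first factor $\bJJ$, and that the push-forward of the kernel to this factor is a shifted line bundle. Hence the kernel is a shifted line bundle on the graph of a $B$-morphism $\bJJ\to\bJJ$. Over smooth curves, Mukai's relation shows that the shift is $[-2g]$, the morphism is the identity, and the line bundle is trivial on fibers. These conditions are closed on $B$, the last one because the fibers are integral. So they hold everywhere.
\end{proof}

\section{Commutation relations}\label{com-sec}

We return to the curve $C$ and let $e$ be multiplication by $p_1$. The group $\SL_2(\Z)$ is generated by $\sigma(a,b)=(-b,a)$ and $\tau(a,b)=(a,a+b)$, with defining relations $\sigma^4=(\sigma\tau)^3=1$ and $\sigma^2\tau=\tau\sigma^2$. By \eqref{sym-eq} and Theorem \ref{braid-thm}, it acts on $V$ by
$$\sigma\mapsto S,\qquad\tau\mapsto\exp(e).$$
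Twist the isomorphism $\Phi H_0\simeq W\Phi$ by $\vartheta$ and push it forward along $C$, or else restrict it to a smooth point $y$. In view of Proposition \ref{hecke-prop}, we get
\begin{equation}\label{four-eq}
STS^{-1}=\sum_{n\ge1}p_n,\qquad S\,t_{y*}S^{-1}=\ch(\FF_y).
\end{equation}

For $b\in\Z$ put
$$X(0,b)=\sum_{n\ge1}b^{n+1}p_n.$$
This operator commutes with $\tau$, and conjugation by $\sigma^2$ takes it to $X(0,-b)$. Hence there is a unique way to define $X(v)$ for all $v\in\Z^2$ so that $\kappa X(v)\kappa^{-1}=X(\kappa v)$ for every $\kappa\in\SL_2(\Z)$. By \eqref{four-eq},
$$X(1,b)=\exp(be)\,T\exp(-be),\qquad X(-1,b)=[-1]^*X(1,-b)[-1]^*.$$

For an integer $k\ne0$, let $D_k$ act by $k^p$ on $\CH^p$, or on $H^{2p}\oplus H^{2p+1}$. Since $T$ lowers codimension by $1$, we have for $|a|\le1$
\begin{equation}\label{adams-eq}
k\,D_kX(a,b)D_k^{-1}=X(a,kb).
\end{equation}

For $v=(a,b)$ and $w=(a',b')$ set $\lr{v,w}=ba'-ab'$. We denote by $R(v,w)$ the relation
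$$[X(v),X(w)]=\lr{v,w}\bigl(X(v+w)-X(v)-X(w)\bigr).$$
The set of pairs for which it holds is symmetric and $\SL_2(\Z)$-invariant.

\begin{lem}\label{base-lem}
The relation $R(v,w)$ holds when $|\lr{v,w}|\le1$. For every $k\in\Z$ it also holds for the pairs $((0,k),(1,0))$ and $((-1,0),(1,k))$.
\end{lem}

\begin{proof}
The operators $X(0,b)$ commute, which settles the case $\lr{v,w}=0$. By Lemma \ref{picard-lem} and the projection formula,
\begin{align*}
[X(0,1),T](a)&=\beta_*\bigl(\ch(\beta^*E(\vartheta)-\alpha^*E(\vartheta))\cdot\alpha^*a\bigr)\\
&=\beta_*(\ch(N)\cdot\alpha^*a)-T(a)-X(0,1)(a).
\end{align*}
Since $c_1(N)=\beta^*p_1-\alpha^*p_1$, the first term is $X(1,1)(a)$. This proves $R((0,1),(1,0))$, and so $R(v,w)$ whenever $\lr{v,w}=\pm1$. In particular $R((-1,0),(1,1))$ holds. Conjugating these two relations by $D_k$ and using \eqref{adams-eq} gives the remaining ones.
\end{proof}

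The induction on lattice triangles in the next proof follows an idea used for the elliptic Hall algebra \cite{BS} and for the skein algebra of the torus \cite{MS}.

\begin{thm}\label{torus-thm}
The relation $R(v,w)$ holds for all $v,w\in\Z^2$.
\end{thm}

\begin{proof}
Define operators on $V\otimes\Q[\Z^2]$ by
$$Q(v)(a\otimes[u])=\bigl(X(v)a+\lr{v,u}a\bigr)\otimes[u+v].$$
Then $R(v,w)$ is equivalent to $[Q(v),Q(w)]=\lr{v,w}Q(v+w)$. Suppose that $v=v_1+v_2$ with $\lr{v_1,v_2}\ne0$. By the Jacobi identity, $R(v,w)$ follows from the relations for the five pairs
\begin{equation}\label{five-eq}
(v_1,v_2),\quad(v_1,w),\quad(v_2,w),\quad(v_1,v_2+w),\quad(v_2,v_1+w).
\end{equation}

We use induction on $d=|\lr{v,w}|$ and may assume $d>1$. Writing vectors as $\lambda v+\nu w$ embeds $A=\Z^2/(\Z v+\Z w)$ into $(\Q/\Z)^2$. Consider the subgroups $\{\lambda=0\}$, $\{\nu=0\}$ and $\{\lambda=\nu\}$. Any two of them meet trivially.

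{\it Case 1: $A$ lies in one of the three subgroups.} Then one of the pairs $(v,w/d)$, $(v/d,w)$, $(v,(v+w)/d)$ is a basis of $\Z^2$. Up to order and the action of $\SL_2(\Z)$, the pair $(v,w)$ is one of those in Lemma \ref{base-lem}.

{\it Case 2: $A$ does not lie in their union.} Replacing an element of $A$ by its negative if necessary, we find $v_1=\lambda v+\nu w\in\Z^2$ with $0<\nu<\lambda<1$. On the pairs \eqref{five-eq} the form $\lr{\ ,\ }$ has absolute values
$$\nu d,\quad\lambda d,\quad(1-\lambda)d,\quad(\lambda-\nu)d,\quad(1-\lambda+\nu)d.$$
All of these lie strictly between $0$ and $d$, so the induction hypothesis applies.

{\it Case 3: $A$ lies in the union but not in a single subgroup.} If two nonzero elements of $A$ belong to different subgroups, then their sum and difference belong to the third, so both elements have order $2$. Hence $A=(\frac12\Z/\Z)^2$ and $d=4$. Take $v_1=(v+w)/2$. The five absolute values are now $2,2,2,0,4$. In the last pair the vector $v_2$ is primitive, so that pair falls under Case 1 or Case 2.
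\end{proof}

\noindent{\it Proof of Theorem \ref{lie-thm}.}
The operators $X(0,b)$ and $X(a,0)=S^{-1}X(0,a)S$ are polynomials in $b$ and in $a$, divisible by $b^2$ and by $a^2$. For $ab\ne0$, Theorem \ref{torus-thm} gives
$$X(a,b)=X(a,0)+X(0,b)+\frac1{ab}[X(0,b),X(a,0)].$$
The last term is a polynomial divisible by $ab$. So there is a finite expansion
$$X(a,b)=\sum_{m+n\ge2}\frac{a^mb^n}{m!\,n!}X_{m,n},$$
valid on all of $\Z^2$, which defines $X_{m,n}$.

Next, $t_{y*}$ is unipotent by \eqref{four-eq}, so we can set
\begin{gather*}
Y_{m,n}=\sum_y n_y(\log t_{y*})^m\,c_1(\FF_y)^n,\\
Y(a,b)=\sum_y n_y\,t_{y*}^a\ch(\FF_y)^b=\sum_{m,n\ge0}\frac{a^mb^n}{m!\,n!}Y_{m,n}.
\end{gather*}
By \eqref{sym-eq} these operators commute with each other. By \eqref{sym-eq} and \eqref{four-eq}, the equality $\kappa Y(v)\kappa^{-1}=Y(\kappa v)$ holds for $\kappa=\tau$ and $\kappa=\sigma$, hence for all $\kappa$. We also have
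\begin{equation}\label{XY-eq}
[X(v),Y(w)]=\lr{v,w}\bigl(Y(v+w)-Y(w)\bigr).
\end{equation}
Indeed, by equivariance we may assume that $v=(0,b)$, and then this follows from the formula for $t_y^*p_n$.

Identify $v=(a,b)$ with the linear function $ax+by$, and let $\{F,G\}=F_yG_x-F_xG_y$. The functions $\exp(v)-1-v$ and $\exp(w)$ satisfy $R(v,w)$ and \eqref{XY-eq} for this bracket. Comparing Taylor coefficients, we see that the commutators $[X_{m,n},X_{m',n'}]$ and $[X_{m,n},Y_{m',n'}]$ have the structure constants of
$$\{x^my^n,x^{m'}y^{n'}\}=(nm'-mn')x^{m+m'-1}y^{n+n'-1}.$$
The formulas for $X_{0,n}$ and $Y_{0,n}$ hold by construction. The formulas for conjugation by $S$ express equivariance under $\sigma$. These properties determine $f$ and then, through $\operatorname{ad}f$, all the operators. This proves uniqueness.

Both sides of \eqref{adams-eq}, viewed as functions of $(a,b)$, satisfy the relations $R$ with $\lr{\ ,\ }$ multiplied by $k$. For $a\ge1$ these relations express the value at $(a+1,b)$ through the values at $(a,b-b')$ and $(1,b')$, for a suitable $b'$. By induction \eqref{adams-eq} holds for all $a\ge0$. Hence $X_{m,n}$ raises codimension by $n-1$. The degree of $Y_{m,n}$ is clear from its definition.

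Finally, $\exp(-f)=S\exp(e)S^{-1}$, and $\tau\sigma\tau\sigma^{-1}\tau=\sigma$ in $\SL_2(\Z)$. This gives the formula for $S$.
\qed

\medskip
\noindent{\it Proof of Corollary \ref{beau-cor}.}
As $e$ and $f$ are nilpotent, $\CH(\bJ)_\Q$ is a sum of finite-dimensional $\mathfrak{sl}_2$-modules. The operator $h$ preserves codimension. The operators $e$ and $f$ preserve the index $s$, and therefore so does $S$. Now $S$ maps the weight space of weight $-w$ isomorphically onto that of weight $w$, and so does $e^w$ for $w\ge0$. This gives the two isomorphisms. The bounds on $s$ follow from $0\le g-p+s\le g$.
\qed

\section{Proof of Theorem \ref{taut-thm}}

We first show that
\begin{equation}\label{vac-eq}
X(1,1)\,\one=\Bigl(\sum_{n\ge1}p_n+\sum_{n\ge0}q_n\Bigr)\one.
\end{equation}
By Lemma \ref{lci-lem} we have $R\beta_*(N\otimes z^*\vartheta)=E(\vartheta(\eta))$. The Chern character of this complex is $\sum p_n+\sum q_n$.

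On the Chow group, $X(1,1)$ is induced by $G\mapsto R\beta_*(N\otimes z^*\vartheta\otimes L\alpha^*G)$. So it suffices to check that $\mathbf v(\OO_{\bJ})=\td(T_{\bJ})^{1/2}\cdot[\bJ]$ equals $[\bJ]$. This holds for abelian varieties, and it follows for $\bJ$ by specialization along a one-parameter smoothing of $C$.

In cohomology, $\ch(i_*\FF)$ vanishes on $(\Sigma\setminus C)\times\bJ$. Hence it equals $[C]\otimes a$ modulo $H^{\ge3}(\Sigma)\otimes H^*(\bJ)$, for some class $a$. Intersecting with a general hyperplane section of $\Sigma$ and using $\ch(\FF_y)=1$, we find $a=1$. Thus $\ch(\gamma)=z^*c_1(\OO(C))$. Since $c_1(M)$ vanishes on $\HH_y$ for smooth $y$, we get $\ch(\delta)=-z^*c_1(\OO(C))$, and so $\td(T_\beta)=z^*\ch(\vartheta^{-1})$. Riemann--Roch now gives
$$X(1,1)\one=\beta_*\ch(N)=\ch R\beta_*(N\otimes z^*\vartheta).$$
This proves \eqref{vac-eq} in both theories.

The vector $\one$ spans the part of $V$ of degree zero, so it is an eigenvector of $h$. The operators $X_{m,n}$ and $Y_{m,n}$ raise the $h$-weight by $n-m$. Separating \eqref{vac-eq} by codimension and weight, we obtain
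$$X_{1,n}\one=n!\,q_{n-1}\one.$$
Also $f\one=0$ for degree reasons, and $Y_{1,n}\one=0$ because $t_{y*}\one=\one$. For $n\ge1$, Theorem \ref{lie-thm} gives $[f,p_n]=X_{1,n}/n!$ and $[f,q_n]=Y_{1,n-1}/(n-1)!$. So the formula $f(F\cdot\one)=-\DD(F)\cdot\one$ holds when $F$ is $1$, $p_n$ or $q_n$.

From here the argument is that of \cite[\S3]{P2}. The commutation relations give
\begin{gather*}
[[f,p_n],p_m]=-\binom{m+n}{n}p_{m+n-1},\\
[[f,p_n],q_m]=-\binom{m+n-1}{n}q_{m+n-1},\qquad [[f,q_n],q_m]=0.
\end{gather*}
The operator $-\DD$ has the same double commutators. The formula follows for every monomial by induction on the number of factors.

Thus $\Q[p,q]\cdot\one$ is preserved by $e$ and $f$, hence by $S$. It is preserved by $X_{m,n}$ and $Y_{m,n}$, since these are multiples of $(\operatorname{ad}f)^mX_{0,m+n}$ and $(\operatorname{ad}f)^mY_{0,m+n}$.
\qed

\section{Some relations in $H^*(\bJ,\Q)$}\label{ex-sec}

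In cohomology the classes $q_n$ with $n\ge1$ vanish. So $\DD$ reduces to the operator that Polishchuk used in \cite{P1} for smooth Jacobians modulo algebraic equivalence. The relations he derives from it therefore hold in the cohomology ring of every $\bJ$. Part (i) below is one example, and part (ii) shows that the classes involved need not vanish.

\begin{prop}
(i) One has $p_n=0$ in $H^{2n}(\bJ,\Q)$ for $n\ge g/2+1$.

\noindent
(ii) Suppose that $C$ has a point of multiplicity $\mu$. Then $p_n$ acts nontrivially on $V$ for $1\le n<\mu$, and the operators $X_{m,n}$ with $m,n\ge 0$ and $2\le m+n\le\mu$ are linearly independent.
\end{prop}

\begin{proof}
(i) Put $k=n-1$, so that $2k\ge g$. We claim that $p_2^k=0$. This is clear if $2k>g$. Suppose that $2k=g$. Since $h\one=-g\one$, the class $p_2^k$ has weight $k$, whereas $H^{2g}=\Q\,p_1^g$ has weight $g$. This proves the claim. By the formula for $\DD$, the polynomial $\DD^{k-1}(p_2^k)$ is a positive multiple of $p_n$ modulo $(q_i)_{i\ge1}$. Now apply Theorem \ref{taut-thm}.

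(ii) Let $F\in\bJ$ be the direct image of a line bundle on the normalization of $C$. It has $\mu$ minimal generators at the given point. So the corresponding fiber of $(z,\beta)$ is $\PP^{\mu-1}$, and $N$ restricts to $\OO(1)$ on it. By Lemma \ref{picard-lem},
$$\alpha^*p_n|_{\PP^{\mu-1}}=-c_1(\OO(1))^n/n!.$$
Hence for $n<\mu$ the class $p_n$ has nonzero degree on the image of a linear subspace $\PP^n$. Since $(\operatorname{ad}e)^mX_{m,n}=m!\,X_{0,m+n}$, the operators in question are nonzero. They are independent because they shift the pair (codimension, weight) by distinct amounts.
\end{proof}

For example, let $C$ be the projective plane quartic with affine equation $y^3=x^4$. Here $g=\mu=3$, so the tautological subring of $H^*(\bJ,\Q)$ is
$$\Q[p_1,p_2]/(p_1^4,\ p_1p_2,\ p_2^2).$$
Indeed, $p_1p_2$ vanishes because it has the wrong weight for $H^6$, and $p_2$ is independent of $p_1^2$ because their weights differ. This agrees with the computation of the whole cohomology ring by Oblomkov and Yun \cite{OY}.

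\end{document}
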